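\documentclass[aps,preprint]{revtex4-2}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sustained energy exchange and the homoclinic tangle of the spring pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the spring pendulum associate its fastest internal energy transfer with the homoclinic tangle of the vertical oscillation. We prove an exact form of this relation, together with its converse. For every frequency ratio and every energy above that needed to reach the pivot, an orbit lies on the stable manifold if and only if its coupling power eventually exceeds a fixed level in every spring period. The power then grows faster than exponentially, according to an explicit law. It is bounded on smooth invariant tori, and grows at most almost linearly for almost every orbit. The energy threshold is sharp. Just above it, for squared frequency ratios below $1/2$, we also prove that the stable and unstable manifolds cross and generate a horseshoe.
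\end{abstract}

\maketitle

A basic question about a nonlinear Hamiltonian system with coupled modes is what the flow of energy among the modes reveals about its phase space. The spring pendulum \cite{Vitt} is a convenient place to ask it. With only two degrees of freedom, it shows parametric resonance and a transition from order to chaos and back \cite{NY,Weele}. Its nonintegrability has been established by algebraic methods \cite{CDR,MPW}, which do not locate any chaotic orbit.

De Sousa \emph{et al.} divided the energy of this system into spring, pendulum and coupling terms \cite{dS18}. They later found numerically that the coupling power is larger for chaotic orbits than for regular ones, and largest along the homoclinic tangle of the primary hyperbolic point, which is the vertical oscillation \cite{dS22}. They suggested using the power to compute invariant manifolds. Tarigo \emph{et al.} \cite{Tarigo} recently extended the numerical study across the parameter plane. We know of no proof of these observations, and of no converse or growth law.

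In the present paper, we show that the effect comes from the conical singularity of the potential at the pivot, which is accessible at the parameters of Ref.~\cite{dS22}. Whenever the mass can pass through the pivot, \emph{sustained} high power characterizes the invariant manifolds exactly. We obtain the growth of the power along them and the precision with which it locates them. In an open region of parameters, we also prove that the tangle exists. No numerical computation is used.

Several of our tools have precedents. Axial orbits through a cusp have been studied in galactic dynamics \cite{FM,Adams}. Our description of orbits by chains of near collisions follows the anti-integrable method \cite{BM,BT}. In Levi-Civita variables the vertical orbit becomes a chain of homoclinic loops, and invariant manifolds of symmetric loops are studied in Refs.~\cite{ST,BLT}. We also use a rescaling in the spirit of McGehee \cite{McG}, Poincar\'e's area argument for homoclinic points (see Ref.~\cite{Oliveira}), and the idea that a topological crossing suffices for chaos \cite{BW}. Since our flow is not differentiable, we prove the versions that we need.

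We use the dimensionless variables of Ref.~\cite{dS22}, with the origin at the pivot. The mass is at $q=(x,y)=(r\sin\theta,-r\cos\theta)$. The squared ratio of the pendulum and spring frequencies is $f\in(0,1)$, the relaxed length is $a=1-f$, and the spring period is $2\pi$. The energy and the equations of motion are
\begin{gather}
E=\tfrac12|\dot q|^2+\tfrac12(r-a)^2+fy,\\
\ddot x=(a/r-1)x,\qquad \ddot y=(a/r-1)y-f. \label{eom}
\end{gather}
With $L=x\dot y-y\dot x=r^2\dot\theta$, they give
\begin{equation}\label{polar}
\dot L=-fx,\qquad \ddot r=L^2/r^3+a-r+f\cos\theta .
\end{equation}

The energy components of Ref.~\cite{dS18} are
\[
E_S=\tfrac12\dot r^2+\tfrac12(r-a)^2-fr,\qquad E_P=\tfrac12L^2-f\cos\theta,\qquad E_C=E-E_S-E_P .
\]
By (\ref{polar}), the coupling power $P=|\dot E_C|$ is
\begin{equation}\label{power}
P=\left|\frac{L(L\dot r+fx)}{r^3}-f\dot r(1-\cos\theta)-fxL\right|\le\frac Cr .
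\end{equation}
The bound follows from $|L|\le r|\dot q|$. Here and below, $C$ denotes a positive constant depending only on $f$ and $E$.

The potential energy at the pivot is $E_*=a^2/2$. The values $f=0.25$, $E=0.3$ of Ref.~\cite{dS22} satisfy $E>E_*=0.28125$. For $E>E_*$, the speed at the pivot is $v=(2E-a^2)^{1/2}$, and the force is bounded but discontinuous there. By an orbit we mean a $C^1$ curve of energy $E$ that solves (\ref{eom}) away from the pivot.

An orbit leaving the pivot in a given direction exists, by the Arzel\`a--Ascoli theorem, as a limit of orbits that start next to it. It is unique: the difference of two such orbits obeys $|\Delta\ddot q|\le C|\Delta q|/t$, so $\sup|\Delta\dot q|\le Ct\sup|\Delta\dot q|$ on a short interval $[0,t]$. Uniqueness and compactness give a continuous flow on the energy surface. Since $E_C$ generally jumps at the pivot, we set $P=\infty$ there.

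The states with $x=\dot x=0$ form one periodic orbit $\gamma$, the primary point of Ref.~\cite{dS22}. It consists of an upper arc ($\sigma=+$) and a lower arc ($\sigma=-$), each running from the pivot to the pivot. On them, $\eta=|y|$ is
\begin{equation}\label{arcs}
\eta=c_\sigma(1-\cos t)+v\sin t,\qquad 0\le t\le\tau_\sigma=\pi+2\arctan(c_\sigma/v),
\end{equation}
where $c_\sigma=a-\sigma f$. Thus $\tau_\pm<2\pi$, and the period is $\tau=\tau_++\tau_-$. Small horizontal displacements obey
\begin{equation}\label{jacobi}
\ddot\xi=(a/\eta-1)\xi .
\end{equation}
Let $\xi_\sigma$ be the solution with $\xi_\sigma(0)=0$, $\dot\xi_\sigma(0)=v$, and put $m_\sigma=\xi_\sigma(\tau_\sigma)$. We will see that $m_+>0>m_-$.

The stable and unstable manifolds $W^s$ and $W^u$ consist of the orbits that approach $\gamma$ as $t\to+\infty$ and $t\to-\infty$, respectively. Our results are stated in terms of the largest power in one spring period,
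\begin{equation}
M(t)=\sup_{t\le t'\le t+2\pi}P(t').
\end{equation}

\begin{theorem}\label{T1}
Let $0<f<1$ and $E>E_*$. There is a level $\lambda_0=\lambda_0(f,E)$ such that the following are equivalent for every orbit other than $\gamma$:

(a) the orbit lies in $W^s$;

(b) $M(t)\ge\lambda_0$ for all large $t$;

(c) $\ln M(t)\sim(2/\tau)\,t\ln t$ as $t\to\infty$.

\noindent On such an orbit, the peak $P_n$ of the power at the $n$th crossing of $y=0$ satisfies
\begin{equation}\label{law}
P_n^{1/n}\sim\frac{2a\sqrt{|m_+m_-|}}{e\,v^2}\;n\ln n .
\end{equation}
The same holds for $W^u$ in backward time. In particular, an orbit other than $\gamma$ is homoclinic to $\gamma$ if and only if $M(t)\ge\lambda_0$ for all large $|t|$.
\end{theorem}

\begin{theorem}\label{T2}
For $E>E_*$, the power is unbounded on every orbit that accumulates on $\gamma$. It is bounded on every quasi-periodic torus with a $C^1$ parametrization by uniformly rotating angles. For Liouville-almost every orbit, $\sup_{[0,T]}P=O(T\ln^2T)$.

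For $E<E_*$, the power is bounded on the energy surface, and it tends to zero along the stable manifold of the vertical oscillation below the pivot.
\end{theorem}

\begin{theorem}\label{T3}
For every $0<f<1/2$ there is $\epsilon>0$ such that $W^u$ and $W^s$ cross topologically whenever $E_*<E<E_*+\epsilon$. For every $\lambda$, there is then a compact invariant set on which a return map has the full shift on two symbols as a factor, and on which every orbit has $P>\lambda$ infinitely often. The flow has positive topological entropy.
\end{theorem}

We begin with a single passage near the pivot. Let an orbit close to $\gamma$ cross $y=0$ at $t=0$ with $x=b\ne0$, and put $vt=|b|\tan\varphi$. The acceleration is bounded. Hence, as the distance to $\gamma$ tends to zero, and uniformly for bounded $t/|b|$,
\[
x/b\to1,\qquad r\cos\varphi/|b|\to1,\qquad \dot r\to v\sin\varphi,\qquad L/b\to\pm v .
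\]
Then (\ref{power}) gives $|b|P\to v\cos^3\varphi\,|v^2\sin\varphi\pm f|$. In the rest of the passage, $|b|P\le C|b|/r$ is small. The peak is therefore
\begin{equation}\label{peak}
P_{\rm peak}=\frac{K+o(1)}{|b|},\qquad K=v\max_{|\varphi|\le\pi/2}\cos^3\varphi\,(f+v^2\sin\varphi)>0 .
\end{equation}

\emph{Proof of Theorem \ref{T2}.} The first claim follows from (\ref{peak}). On a torus of the stated kind, $\ddot q$ is continuous along every orbit, whereas $\ddot q$ jumps at the pivot. The torus is compact and misses the pivot, so (\ref{power}) bounds $P$.

The Liouville measure is $dx\,dy\,d\psi$, where $\psi$ is the direction of the velocity. Its flux into the disk $r\le\rho$ is $O(\rho)$, and the flow is smooth and preserves the measure until the first entry. The orbits that visit this disk before time $T\ge1$ thus have measure $O(\rho T)$. In particular, those that hit the pivot have measure zero. Taking $T=2^j$ and $\rho=2^{-j}j^{-2}$, the Borel--Cantelli lemma and (\ref{power}) give the third claim.

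If $E<E_*$, then $r$ is bounded away from zero and $P$ is continuous. It vanishes when $L=\theta=0$. \hfill$\square$

We next examine Eq.~(\ref{jacobi}). For later use we include the limit $v=0$, $f<1/2$, in which $\tau_\pm=2\pi$. The ends of the arcs are regular singular points. For $v>0$ their exponents are $0$ and $1$, and all solutions have finite limits. For $v=0$ they are $\nu>1$ and $1-\nu<0$, where $\nu(\nu-1)=2a/c_\sigma$, so a solution that is bounded at an end vanishes there. In both cases, a solution that vanishes at an end is $C^1$ there. We count such an end as a zero.

\begin{lemma}\label{L1}
(i) Any two zeros of a nontrivial solution of (\ref{jacobi}), or of $x(t)$ on a nonvertical orbit, are more than $\pi$ apart.

(ii) There is a compact piece of the open lower arc such that $x$ has a zero on every orbit segment that follows this piece closely enough.

(iii) On the upper arc, no nontrivial solution of (\ref{jacobi}) has two zeros. On the lower arc, a nontrivial solution with $\xi(0)=0$ has exactly one further zero $t_*$, and $\pi<t_*<\tau_-$.
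\end{lemma}

\emph{Proof.} (i) Let $\xi>0$ between zeros $t_1<t_2$. Integration by parts gives
\[
\int_{t_1}^{t_2}(\ddot\xi+\xi)\sin(t-t_1)\,dt=\dot\xi(t_2)\sin(t_2-t_1).
\]
If $t_2-t_1\le\pi$, the left side is positive and the right side is not. The same argument applies to $x$, whose zeros are simple by uniqueness.

(ii) On the arcs, $\ddot\eta=(a/\eta-1)\eta-\sigma f$. On the lower arc, the form $\int[\dot\zeta^2+(a/\eta-1)\zeta^2]\,dt$ thus equals $-f\int\eta\,dt<0$ for $\zeta=\eta$. It remains negative for $\zeta=\max(\eta-\varepsilon,0)$ with $\varepsilon$ small, and also when $a/\eta$ is replaced by a nearby function $a/r(t)$. If $x$ had no zero on the support of $\zeta$, this last form would equal $\int x^2[\,d(\zeta/x)/dt\,]^2dt\ge0$.

(iii) The Wronskian $\eta\dot\xi-\xi\dot\eta$ has derivative $\sigma f\xi$. If $\xi>0$ between two zeros, the Wronskian is nonnegative at the first and nonpositive at the second. This is impossible for $\sigma=+$. On the lower arc, the argument of (ii) gives an interior zero, and (i) excludes a third zero. \hfill$\square$

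Part (iii) shows that $m_+>0>m_-$. Now fix $E>E_*$. Consider an orbit near $\gamma$ that enters the half-plane $\sigma y>0$ at $x=b$, with slope $w=dx/d\eta$, and returns to $y=0$ at $x=b'$. The next lemma shows that the pivot acts as a diverging lens of logarithmically large strength.

\begin{lemma}\label{L2}
The differences between two such orbits satisfy
\begin{equation}\label{lens}
\Delta w=-\Lambda\,\Delta b+\mu\,\Delta b',
\end{equation}
where, as both orbits tend to $\gamma$,
\[
\mu=\frac1{m_\sigma}+o(1),\qquad \Lambda=\Big(\frac a{v^2}+o(1)\Big)\int_0^1\ln\frac1{|b+s\Delta b|}\,ds .
\]
The term $\Lambda\Delta b$ is read as zero if $\Delta b=0$.
\end{lemma}

\emph{Proof.} Fix a small $h>0$. For $0\le\eta\le h$, at either end of the arc, the orbits are graphs $x(\eta)$ with slopes $x_\eta=o(1)$. By (\ref{eom}),
\[
x_{\eta\eta}=\Phi(\eta,x,x_\eta)=\frac{1+x_\eta^2}{v^2+2ar-r^2-2\sigma f\eta}\Big[\Big(\frac ar-1\Big)(x-\eta x_\eta)+\sigma fx_\eta\Big].
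\]
The derivative $\partial\Phi/\partial x_\eta$ is bounded, and
\begin{equation}\label{Phix}
\frac{\partial\Phi}{\partial x}=\frac{a(1+x_\eta^2)}{v^2}\,\frac{\eta(\eta+xx_\eta)}{r^3}+O(1).
\end{equation}
Average these derivatives over the segment joining the two graphs. The difference $d(\eta)$ of the graphs then solves $d_{\eta\eta}=Ad+Bd_\eta$, with $|A|\le C/\eta$ and $|B|\le C$. Setting $I(\eta)=\int_\eta^hA$ and $\chi=d_\eta+Id$, we obtain
\[
d_\eta=\chi-Id,\qquad \chi_\eta=(B+I)(\chi-Id).
\]
The coefficients are bounded by the integrable function $C(1+\ln^2\eta)$, and they converge pointwise to those of the variational equation along $\gamma$. By dominated convergence and Gronwall's inequality, the fundamental matrix on $[0,h]$ converges too.

Between the two crossings of $\eta=h$ the flow is smooth, so the difference is multiplied by a matrix that tends to the linearized one. Combining the three pieces gives
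\begin{equation}\label{transfer}
\Delta b'=O(1)\,d(0)+\big(m_\sigma+o(1)\big)\chi(0),
\end{equation}
because the limiting solution with initial data $(d,\chi)=(0,1)$ is $\xi_\sigma$.

If $\Delta b=0$, then $d=O(\eta)$ and $\chi(0)=\Delta w$. Otherwise, put $b_s=b+s\Delta b$. On the interpolating graphs, $r=(b_s^2+\eta^2)^{1/2}(1+o(1))$. The integral of (\ref{Phix}) over $[0,h]$ is therefore $(a/v^2+o(1))\ln(1/|b_s|)$. Its average over $s$ is $I(0)$, which is finite, and $\chi(0)=\Delta w+I(0)\Delta b$. Solving (\ref{transfer}) for $\Delta w$ gives (\ref{lens}). \hfill$\square$

We can now construct the manifolds. By (\ref{lens}), the continuous map $(b,w)\mapsto(b,b')$ is injective near the origin. By invariance of domain it is a local homeomorphism, and we write $w=w_\sigma(b,b')$. By time reversal, the slope at the far end is $w_\sigma(b',b)$. Thus orbits near $\gamma$ correspond to \emph{chains} $(b_n)$ of successive crossings of $y=0$, with $|b_n|\le\delta$ and
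\begin{equation}\label{match}
w_\sigma(b_n,b_{n-1})+w_{-\sigma}(b_n,b_{n+1})=0 .
\end{equation}
Here $\sigma$ labels the arc that ends at $b_n$, and we let even $n$ denote upward crossings. Two chains satisfy
\begin{equation}\label{chain}
\Lambda_n\Delta b_n=\mu_n^-\Delta b_{n-1}+\mu_n^+\Delta b_{n+1},
\end{equation}
where $\Lambda_n$ is the sum of the two factors $\Lambda$ of Lemma \ref{L2}. We fix $\delta$ so small that $\Lambda_n\ge3|\mu_n^\pm|$.

By (\ref{lens}), the left side of (\ref{match}) decreases in $b_n$ and changes sign on $[-\delta,\delta]$. It therefore defines $b_n$ as a function of $b_{n\pm1}$, with Lipschitz constant $1/3$ in each. The contraction principle in the supremum norm gives a unique chain with prescribed $b_0$ and $b_N$, and a unique infinite chain $(b_n)_{n\ge0}$ with prescribed $b_0$. Since $\frac13(2+\frac12)<1$, comparison with the sequences $2^{\pm n}$ gives
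\begin{equation}\label{max}
|\Delta b_n|\le2^{-n}|\Delta b_0|+2^{n-N}|\Delta b_N|,
\end{equation}
without the last term for infinite chains. Hence every orbit that stays near $\gamma$ in the future converges to it. These orbits form a Lipschitz curve $b_1=\phi^s(b_0)$, the local stable manifold. In the same way, the local unstable manifold is a curve $b_{-1}=\phi^u(b_0)$.

\emph{Proof of Theorem \ref{T1}.} Assume (a). For large $n$, (\ref{max}) gives $|b_{n+1}|\le|b_n|/2$, and $b_n\ne0$ because the orbit is not $\gamma$. Comparing with the zero chain in (\ref{chain}), we find
\begin{equation}\label{ratio}
\frac{b_{n-1}}{b_n}=\big(1+o(1)\big)\frac{2am_\sigma}{v^2}\,\ell_n,\qquad \ell_n=\ln\frac1{|b_n|}.
\end{equation}
Therefore
\[
\ell_n-\ell_{n-1}=\ln\ell_n+\ln(2a|m_\sigma|/v^2)+o(1).
\]
This implies $\ell_{n-1}/\ell_n\to1$ and $\int_{\ell_{n-1}}^{\ell_n}d\ell/\ln\ell\to1$. It follows that $\ell_n/\ln\ell_n\sim n$, and so $\ln\ell_n=\ln(n\ln n)+o(1)$. Inserting this and summing, with $\sigma$ alternating, yields
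\[
\ell_n=n\ln\bigg(\frac{2a\sqrt{|m_+m_-|}}{e\,v^2}\,n\ln n\bigg)+o(n).
\]
Together with (\ref{peak}), this is (\ref{law}). The times between crossings tend to $\tau_\pm<2\pi$. Every late window $[t,t+2\pi]$ thus contains a peak, and all passages that it meets have $n\sim2t/\tau$. This proves (c), which implies (b) for any $\lambda_0$.

The converse rests on the following fact: \emph{a nonvertical orbit needs a time longer than $2\pi$ to go from the pivot to the pivot.} Indeed, $L=0$ at both passages, so $\int x\,dt=0$ between them by (\ref{polar}). Hence $x$ has a third zero in between, and Lemma \ref{L1}(i) applies twice.

Let $\mathcal N$ be an open neighborhood of $\gamma$ in which orbits are described by chains. We claim that, for some $\lambda_0$, the bound $M\ge\lambda_0$ on $[0,3\pi]$ forces the initial state to lie in $\mathcal N$. Otherwise, take counterexamples with $\lambda_0\to\infty$. A subsequence converges to a nonvertical orbit. By (\ref{power}), this orbit hits the pivot in every window $[t,t+2\pi]$ with $0\le t\le3\pi$. Let $t_1\in[0,2\pi]$ be one such time. By the fact above, a window that starts just after $t_1$ contains no hit, a contradiction.

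Under (b), the orbit therefore stays in $\mathcal N$ for all large $t$, and (a) follows. Time reversal gives the statements for $W^u$. \hfill$\square$

The same equations control what is seen in a finite time. Compare any chain $b_0,\dots,b_N$ with the infinite chain that has the same $b_0$. By (\ref{max}), both are $O(2^{-\min(n,N-n)})$, so $\Lambda_n\ge\min(n,N-n)/C$. Also $|\Delta b_{n-1}|\le|\Delta b_n|/2$, because $\Delta b_0=0$. Then (\ref{chain}) gives $|\Delta b_n|\le C|\Delta b_{n+1}|/\Lambda_n$. Multiplying over $0<n<N$, we obtain
\begin{equation}\label{precision}
|b_1-\phi^s(b_0)|\le C^N/N! .
\end{equation}
Thus an orbit that sustains $M\ge\lambda_0$ for $N$ crossings, and for a further time $3\pi$, locates $W^s$ with factorial precision.

Estimate (\ref{precision}) also applies to the curves of initial conditions with $b_N=0$, along which the maximum power diverges by (\ref{peak}). These high-power filaments converge to $W^s$ in forward time and to $W^u$ in backward time. The preprint of Ref.~\cite{dS22} reports the opposite pairing.

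We finally turn to the existence of the tangle. We use the section $\Sigma=\{x=0,\ \dot x>0\}$, with coordinates $z=(y,\dot y)$. The horizontal speed $p=\dot x$ is given by
\begin{equation}\label{section}
p(z)^2=v^2+c_\sigma^2-(|y|-c_\sigma)^2-\dot y^2,\qquad\sigma={\rm sign}\,y ,
\end{equation}
so $\Sigma$ is an open topological disk bounded by $\gamma$. We call the motion from $z$ to the next zero of $x$ an \emph{excursion}, and $X(z)=\max x$ its width.

Every excursion ends. Otherwise (\ref{polar}) would give $\int^\infty x\,dt<\infty$, and the orbit would converge to $\gamma$ with $x>0$, contrary to Lemma \ref{L1}(ii). The same lemma and continuity show that $X(z)\to0$ as $z\to\partial\Sigma$.

Let $F(z)$ be the end of the excursion, reflected by $x\to-x$. Then $F$ is a homeomorphism of $\Sigma$. It preserves area, since it is a smooth symplectic map outside the null set of excursions that meet the pivot. The reflection $R(y,\dot y)=(y,-\dot y)$ satisfies $RFR=F^{-1}$ and exchanges $W^u$ and $W^s$. An excursion that starts at $y\ge0$ has $L<0$ afterwards, so it ends at $y<0$.

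On an orbit of the local unstable manifold, the backward form of (\ref{ratio}) shows that $b_n$ keeps its sign across an upper arc and changes sign across a lower one. By the last remark, $x$ has no zero on the upper arcs. By Lemma \ref{L1}(i), it has exactly one on each lower arc. Moreover, $b_{-1}=o(b_0)$, so (\ref{transfer}) shows that $x/b_0\to\xi_-/m_-$ on the arc that ends at $b_0$. The zero thus tends to $t_*>\tau_-/2$, where the mass is rising. Letting $b_0>0$ vary and iterating $F$, we obtain a continuous injective curve $z(s)$ in $W^u\cap\Sigma$, $s\in\mathbb R$, with
\begin{equation}
F(z(s))=z(s+1).
\end{equation}
As $s\to-\infty$, it tends to a point of $\partial\Sigma$ with $y<0<\dot y$.

From now on $f<1/2$, and $c=c_+=1-2f>0$. In the disk $r<c$ we have $\ddot r\ge c-r>0$, and $\ddot x$ has the sign of $x$. Let $u$ be the point $(y,\dot y)$ reached at time $t_*$ on the lower arc with $v=0$. It has $y<0<\dot y$. The next two lemmas concern sequences of excursions with $v\to0$. In their proofs we pass to subsequences freely.

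\begin{lemma}\label{L3}
Suppose that $X(z)\to0$ and that $z$ has no limit point in $\{y<0,\ \dot y<0\}$. Then $F(z)\to u$ and $\liminf p(Fz)/X(z)>0$. If the initial $y$ is negative and bounded away from zero, then also $p(z)/X(z)\to0$.
\end{lemma}

\emph{Proof.} Where $x$ is maximal, $\ddot x\le0$ and hence $r\ge a$. Around this instant the orbits converge to one of the arcs (\ref{arcs}) with $v=0$, and $x/X$ converges to a nontrivial solution $\xi$ of (\ref{jacobi}). Let $\mathcal I$ be the part of this arc occupied by the excursion in the limit. Both ends of $\mathcal I$ are zeros of $\xi$, because each is either an end of the excursion or an end of the arc at which $\xi$ is bounded.

By Lemma \ref{L1}(iii), the arc is the lower one. If $\mathcal I$ began inside it, it would begin at a point with $\dot y\ge0$ and have length at most $\pi$, contrary to Lemma \ref{L1}(i). Hence $\mathcal I=(0,t_*)$. This gives $F(z)\to u$ and $p(Fz)/X\to|\dot\xi(t_*)|>0$.

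For the last claim, note that $p(z)\to0$, since the acceleration is bounded. So $z$ tends to a point of the lower arc within time $\pi$ of its end. From there, $x/p(z)$ converges to the solution of (\ref{jacobi}) with initial data $(0,1)$. By Lemma \ref{L1}(i), this solution is positive up to the pivot and unbounded there. Hence $X/p(z)\to\infty$. \hfill$\square$

\begin{lemma}\label{L4}
Suppose that $z$ has $y<0$, and that either (i) $\dot y\ge0$ and $\sqrt v\le p(z)\to0$, or (ii) $\dot y\le0$ and $v^2\ll|y|\to0$. Then $X(z)\to0$.
\end{lemma}

\emph{Proof.} In case (i), the orbit follows the lower arc to the pivot. At some instant it has $r<c$, $\dot r\le0$, $x\ge0$ and $\dot x\ge p(z)$. This holds initially if $z\to0$, and otherwise follows from the unbounded solution in the previous proof. The orbit then reaches a minimum distance $r_0\to0$, while $x$ and $\dot x$ increase. Up to that instant, $x\to0$ uniformly. At that instant, $v\le\dot x^2\le v^2+2r_0$, so $r_0\gg v^2$. In case (ii), we use the initial instant instead and put $r_0=|y|$.

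Starting from this instant, set $q=r_0Q$ and measure time in units of $\sqrt{r_0}$. The rescaled orbits converge to a solution of
\[
\ddot Q=aQ/|Q|-(0,f),\qquad |\dot Q|^2=2(a|Q|-fQ_y).
\]
Here $|Q|$ increases from $1$, and $Q_x,\dot Q_x\ge0$ initially. In case (i) the initial velocity is nonzero and perpendicular to $Q$. So $Q_x\equiv0$ is possible only in case (ii), and then $Q$ falls vertically.

Otherwise $Q_x$ is positive and increasing, and the angular momentum tends to $-\infty$. Thus $\theta\in(0,\pi)$ eventually decreases to a limit smaller than $\pi$. Then $\ddot Q$ tends to a constant vector, which is nonzero since $a>f$, and both $Q$ and $\dot Q$ become parallel to it. This forces the limiting direction to be vertical, so $\theta\to0$. In all cases, the scale-invariant quantity
\[
G=\frac{L^2}{2r^3}+f(1-\cos\theta)
\]
tends to zero along $Q$.

For the true orbit, (\ref{polar}) gives $\dot G=-3L^2\dot r/(2r^4)$. Hence $G$ does not increase while $r$ grows from $r_0$ to $c$. Since $G$ is as small as we wish after a large fixed rescaled time, $x\to0$ uniformly up to $r=c$, and the state at $r=c$ converges to the descending lower arc. The orbit therefore follows that arc, and by Lemma \ref{L1}(ii) the excursion ends on it. \hfill$\square$

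\emph{Proof of Theorem \ref{T3}.} We first follow $W^u$ away from $\gamma$. Let
\[
D=\{(y-c)^2+\dot y^2\le c^2/4,\ \dot y<0\}\subset\Sigma .
\]
Let $U$ be the intersection of $\Sigma$ with a fixed small disk around $u$. We choose this disk with closure in $\{y<0<\dot y\}$ and with area less than half that of $D$. By (\ref{section}), $U$ is convex.

Lemma \ref{L3} gives constants $\delta_1,k>0$ with the following property for all small $v$. If $z$ has $y<0\le\dot y$ and $X(z)\le\delta_1$, then
\begin{equation}\label{thin}
F(z)\in U,\qquad p(Fz)\ge kX(z),\qquad\text{and}\quad p(Fz)\ge2p(z)\ \text{ if } z\in U .
\end{equation}
Since $p$ cannot double indefinitely, there is a first $s_2$ with $X(z(s_2))=\delta_1$. By (\ref{thin}), $z(s)\in U$ for $s\le s_2+1$, and $p(z(s_2+1))\ge k\delta_1>\sqrt v$. Let $s_1<s_2+1$ be the first parameter with $p(z(s_1))=\sqrt v$. Then $X(z(s_1-1))\le\sqrt v/k$, so $z(s_1)\to u$ as $v\to0$, by Lemma \ref{L3}.

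By Lemmas \ref{L3} and \ref{L4}, $F$ maps points that tend to $u$ with $p\ge\sqrt v$ to points with the same two properties. Let $\mathcal B=z([s_1,s_1+1])$, and let $g$ be the chord joining its ends. This chord lies in the round disk $\{y<0,\ p\ge\sqrt v\}$ and tends to $u$. Consequently,
\begin{equation}\label{gate}
F^j(g)\to u\quad\text{as }v\to0,\quad\text{for each fixed }j\ge0 .
\end{equation}

Next we show that $W^u$ enters the half-plane $\dot y<0$. We build a closed curve $\Gamma\subset\Sigma$ from four pieces. The first follows $z(s)$ from a very negative $s_0$ to $s_1$. The second follows the circle $p=\sqrt v$, within $\dot y\ge0$, to its point $(y_0,0)$ nearest the pivot, where $y_0\sim-v/2$. The third descends along $y=y_0$ almost to $\partial\Sigma$. The fourth returns to $z(s_0)$ around the region $y>0$, so close to $\partial\Sigma$ that $X\le v$ on it. The curve $\Gamma$ winds once around $D$.

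By Lemma \ref{L4}, the widths tend to zero uniformly on the second and third pieces. By Lemma \ref{L3}, $F$ then maps the last three pieces into $U$ for small $v$. Thus $F(\Gamma)$ consists of $\mathcal B$ and a path in $U$. A homeomorphism of a disk preserves winding numbers up to sign, and $U$ is convex. Hence $\mathcal B\cup g$ winds once around each point of $F(D')$, where $D'=D\setminus F^{-1}(U)$.

The area of $D'$ is at least half that of $D$, and the area of $\Sigma$ is bounded. So $F^j(D')$ meets $D'$ for some $j\ge1$ that is bounded independently of $v$. The curve $F^{j-1}(\mathcal B\cup g)$ then winds around a point with $\dot y<0$, and must itself enter that half-plane. By (\ref{gate}), $F^{j-1}(g)$ lies in $\dot y>0$ for small $v$. Therefore $W^u$ contains an arc $\mathcal A$ with two distinct ends on $\dot y=0$ and with interior in $\dot y<0$.

We now fix such a $v$ and find a crossing. The arcs $\mathcal A\subset W^u$ and $R\mathcal A\subset W^s$ bound a Jordan domain $\Omega$ with closure in $\Sigma$. For large $n$, $F^n\mathcal A$ is disjoint from $\mathcal A$, while $F^nR\mathcal A$ is close to $\partial\Sigma$ and disjoint from $\overline\Omega$. By Poincar\'e recurrence, we can choose such an $n$ for which $F^n\Omega$ meets $\Omega$.

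If $F^n\mathcal A$ missed $\Omega$, connectedness would give $\Omega\subset F^n\Omega$. Equality of the areas would then give $F^n\overline\Omega\subset\overline\Omega$, which is false. So $F^n\mathcal A$ enters $\Omega$. Its ends lie outside $\overline\Omega$ and it avoids $\mathcal A$, so it passes from one side of $R\mathcal A$ to the other. This is the topological crossing.

It remains to construct the horseshoe. Take a subarc that makes this passage within a thin neighborhood of $R\mathcal A$. Follow it backward to the local unstable manifold, and forward to a neighborhood of the local stable manifold. The flow then defines a continuous transition map $\Psi=(\Psi_0,\Psi_1)$ from the last two terms of one chain to the first two terms of the next. It is defined near an arc $\{(\phi^u(\beta),\beta):\beta\in J\}$, where $J$ is a compact interval with $0\notin J$. On this arc $|\Psi_0|<\delta$, and $\Psi_1-\phi^s(\Psi_0)$ has opposite signs at the two ends.

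Take any finite cyclic sequence of even lengths $N_i\ge N_*$, with $N_*$ large and even. Consider the chains of these lengths with end values $(\alpha_i,\beta_i)\in[-\delta,\delta]\times J$. Let $(A_i,B_i)$ be the image under $\Psi$ of the last two terms of the $i$th chain. Write $b_1(\alpha,\beta;N)$ for the second term of the chain of length $N$ with ends $\alpha$ and $\beta$. The chains join into a periodic orbit if
\begin{equation}
\alpha_{i+1}-A_i=0,\qquad B_i-b_1(A_i,\beta_{i+1};N_{i+1})=0 .
\end{equation}

By (\ref{max}), every chain of length $N$ has $b_1=\phi^s(b_0)+O(2^{-N})$ and $b_{N-1}=\phi^u(b_N)+O(2^{-N})$. The first expression therefore has opposite signs on the faces $\alpha_{i+1}=\pm\delta$, and the second has opposite signs on the two faces $\beta_i\in\partial J$. The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous vector field on a box has a zero if each component has opposite signs on the corresponding pair of faces. Hence the periodic orbit exists.

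Taking limits, every bi-infinite sequence of the lengths $N_*$ and $2N_*$ is realized, and these orbits form a compact invariant set. The two lengths are distinguished by the disjoint closed conditions $b_{N_*}\in J$ and $|b_{N_*}|\le2^{1-N_*}\delta$. The sequence is thus a continuous function of the state at the start of a chain, and the return map has the full shift as a factor. The return times are bounded, so the flow has positive topological entropy. In the middle of each chain $|b_n|=O(2^{-N_*/2})$, and (\ref{peak}) gives $P>\lambda$ there when $N_*$ is large. \hfill$\square$

In conclusion, we proved that sustained coupling power identifies the invariant manifolds of the vertical oscillation exactly, for all $0<f<1$ and all $E>(1-f)^2/2$. This range includes the parameters of Ref.~\cite{dS22}. Along the manifolds, the logarithm of the peak power grows like $(2/\tau)\,t\ln t$. Every orbit outside $W^s$ falls below a fixed level for a whole spring period infinitely often. Below the threshold the relation reverses, and the power tends to zero along the stable manifold.

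We also proved that the manifolds form a tangle with a horseshoe for $f<1/2$ and energies just above the threshold. The constants $\lambda_0$ and $\epsilon$ come from compactness arguments and are not explicit, and we have not shown that the crossing is transversal. Theorems \ref{T1} and \ref{T2} hold at $f=0.25$, $E=0.3$, but the existence of the tangle at that particular energy still rests on the numerical evidence of Ref.~\cite{dS22}.

\end{document}
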